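\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\def\R{{\mathbb R}}
\def\cT{{\mathcal T}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Uniqueness for Generated Jacobian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generated Jacobian equations describe near-field reflectors and matching markets with imperfectly transferable utility. In contrast with optimal transport, which they contain, they have in general no variational structure, and uniqueness has been known only for regular solutions or finite targets. We prove that the weak solutions of the second boundary value problem are totally ordered: two solutions either coincide, or one lies strictly above the other outside a closed set of zero $(n-1)$-dimensional measure. One scalar normalization therefore determines the solution. The target measure is arbitrary, and neither convexity of the domains nor a Ma--Trudinger--Wang condition is assumed. The proof extends the mass count that D\'avila and Kim \cite{DK} used for optimal partial transport. We also obtain H\"older dependence on the data and uniqueness of payoffs in markets with unmatched agents, and we show that the exceptional set can be nonempty.
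\end{abstract}

\maketitle

\section{Introduction}

Suppose that two populations are to be paired off so that no two individuals would rather leave their partners for each other. When utility passes between partners at the fixed rate of one to one, this is the optimal transport problem, and the payoffs are the Kantorovich potentials. When the rate varies, the payoff of one side solves a {\em generated Jacobian equation}, a class of Monge--Amp\`ere type equations introduced by Trudinger \cite{Tru14}. The same equations govern the design of a mirror that sends light onto a target at finite distance \cite{KO97,KW10}. See \cite{Gui19} for a survey and \cite{NS18} for the economic side.

This paper is about uniqueness. In optimal transport on a connected domain, the potential is unique up to an additive constant. For a generated Jacobian equation, adding a constant changes the matching, and there is no functional to minimize. One still expects exactly one free parameter, such as the distance of the mirror from the light source. This is known for finite targets, and Rankin \cite{Ran20} proved it for $C^{1,1}$ solutions. However, the solutions given by the existence theory are in general only Lipschitz, and their maps are discontinuous. We show that these weak solutions are totally ordered, for every target measure (see Theorem~\ref{th: main} for precise statements). As a byproduct, normalized solutions depend H\"older continuously on the data, and semi-discrete approximations converge at a polynomial rate (Corollary~\ref{cor: discrete}).

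The method comes from the work of D\'avila and Kim on optimal partial transport \cite[Theorem 6.1]{DK}. They order two potentials by counting in two ways the mass sent from the set where one exceeds the other, using Aleksandrov's lemma \cite{Ale42,McC95}. They then repeat the count after lowering one potential by a constant. We cannot lower a solution, so we make the count on all level sets of the difference of the dual potentials. The count now has a defect at each level, but we show that the suitably weighted defects add up to at most the total Hessian mass of one solution. The outcome, and our main technical tool, is an $L^1$ bound on $\nabla\log|u_1-u_0|$ for any two solutions $u_0,u_1$ (Theorem~\ref{th: log}).

Unlike regular solutions, distinct weak solutions can touch at an interior point (Proposition~\ref{prop: examples}). On a Lipschitz domain with density bounded from below, we show that any touching set must contain a corner of definite size.

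\subsection*{Organization of the paper:}
Section~\ref{S: two} sets the notation and states the problem as an equation and as a matching problem. Section~\ref{S: pre} reviews earlier work and fixes the assumptions, and Section~\ref{S: main} states the results. Section~\ref{S: pointwise} proves a pointwise inequality, which Section~\ref{S: order} integrates to order the solutions. Sections~\ref{S: partial} and \ref{S: stability} treat partial matchings and stability. Section~\ref{S: strict} concerns strictness of the ordering and contains the examples.

\section{Two formulations of the problem}\label{S: two}

\subsection{Notation}

\begin{enumerate}[\bf 1.]
\item {\bf Source and target.} The source is a measure $\mu=f\,dx$ on a bounded open set $\Omega\subset\R^n$, $n\ge2$. The target is a finite Borel measure $\nu$ on a compact set $\Lambda\subset\R^k$, $k\le n$. For a measure $\gamma$ on $\Omega\times\Lambda$, we write $\mu_\gamma,\nu_\gamma$ for its marginals.

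\item {\bf Generating function.} Let $I\subset\R$ be a compact interval. A generating function is a function $G(x,y,z)$, of class $C^2$ near $\overline\Omega\times\Lambda\times I$, with the following properties.
\begin{enumerate}[\bf a.]
\item (monotone) $G_z<0$ on $\overline\Omega\times\Lambda\times I$.
\item (twisted) For each $x\in\overline\Omega$, the map $(y,z)\mapsto (G,G_x)(x,y,z)$ is injective on $\Lambda\times I$ and has injective differential there.
\end{enumerate}
For $k=n$, property {\bf b} amounts to the conditions A1 and A2 of \cite{Tru14}. Optimal transport with cost $c$ is the case $G=-c(x,y)-z$. After multiplying by a cutoff in $x$ that equals one near $\overline\Omega$, we regard $G$ as defined for all $x\in\R^n$.

\item {\bf Potentials and maps.} A {\em pair of potentials} $(u,v)$ consists of a continuous function $v:\Lambda\to I$ and the Lipschitz function
\begin{align}\label{eq: u}
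u(x)=\max_{y\in\Lambda}G(x,y,v(y)),\qquad x\in\R^n .
\end{align}
Let $\cT(x)$ be the set of maximizers. If $u$ is differentiable at $x\in\Omega$, then
\begin{align}\label{eq: jet}
(G,G_x)(x,y,v(y))=(u(x),\nabla u(x))\qquad\hbox{for all }y\in\cT(x).
\end{align}
By the twist, $\cT(x)$ is then a single point $T(x)$, determined by $(x,u(x),\nabla u(x))$. This defines a Borel map $T$ almost everywhere in $\Omega$.
\end{enumerate}

\subsection{Two formulations}

\subsubsection{\bf The second boundary value problem}
A pair of potentials is a {\em weak solution} for $(\mu,\nu)$ if
\begin{align}\label{eq: weak}
T_\#\mu=\nu .
\end{align}
We also call $u$ a solution, and we identify two solutions when their functions $u$ agree on $\Omega$. If $k=n$, $\nu=g\,dy$ and $T$ is a diffeomorphism, then \eqref{eq: weak} says that
\[
|\det DT|=f/(g\circ T),\qquad \overline{T(\Omega)}=\spt\nu .
\]
Since $T$ is a function of $(x,u,\nabla u)$, this is an equation of Monge--Amp\`ere type for $u$.

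Solutions in the sense of Aleksandrov, for which the masses agree and $\nu(\cT(E))=\mu(E)$ for all Borel sets $E$, are weak solutions. Indeed, they satisfy $T_\#\mu\le\nu$, and hence $T_\#\mu=\nu$.

\subsubsection{\bf The matching problem}
Read $G(x,y,z)$ as the largest payoff that $x$ can get from a match with $y$ if $y$ receives $z$. Consider a measure $\gamma$ on $\Omega\times\Lambda$ and continuous payoffs $u:\overline\Omega\to\R$, $v:\Lambda\to I$ such that
\begin{align}\label{eq: stable}
u(x)\ge G(x,y,v(y))\quad\hbox{on }\Omega\times\Lambda,\qquad\hbox{with equality $\gamma$-a.e.}
\end{align}
The triple $(\gamma,u,v)$ is a {\em stable outcome} if $\mu_\gamma=\mu$ and $\nu_\gamma=\nu$.

\begin{proposition}[Equivalence of the two problems]\label{prop: equiv}
Let $f>0$ a.e. in $\Omega$. Then $(\gamma,u,v)$ is a stable outcome if and only if $(u,v)$ is a weak solution and $\gamma=({\rm id}\times T)_\#\mu$.
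\end{proposition}
\begin{proof}
A weak solution clearly gives a stable outcome. Conversely, let $\hat u$ be the maximum in \eqref{eq: u}. By \eqref{eq: stable}, $u(x)=\hat u(x)$ and $y\in\cT(x)$ for $\gamma$-a.e. $(x,y)$. Thus $u=\hat u$ on $\Omega$ by continuity, and $\gamma$ is concentrated on the graph of $T$.
\end{proof}

One may also let agents stay unmatched. Fix reservation payoffs $\underline u:\overline\Omega\to\R$ and $\underline v:\Lambda\to\R$, both Lipschitz. A {\em partial stable outcome} is a triple satisfying \eqref{eq: stable}, $\mu_\gamma\le\mu$, $\nu_\gamma\le\nu$, and
\begin{align*}
u\ge\underline u,\ \hbox{ with equality $(\mu-\mu_\gamma)$-a.e.};\qquad
v\ge\underline v,\ \hbox{ with equality $(\nu-\nu_\gamma)$-a.e.}
\end{align*}
For $G=-c-z$, $\underline u=0$ and $\underline v=-\lambda$, this is optimal partial transport with cost cap $\lambda$, as in \cite{CM10,DK}.

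\section{Preliminaries, assumptions, and further notation}\label{S: pre}

Existence of weak solutions was proved for near-field reflectors by Kochengin and Oliker \cite{KO97} and by Karakhanyan and Wang \cite{KW10}. For general generating functions it was proved by Trudinger \cite{Tru14} and, in the language of matching, by N\"oldeke and Samuelson \cite{NS18}. The last paper also shows that the stable payoffs form a lattice. We do not discuss existence further.

Uniqueness has been approached in two ways. When $\nu$ has finitely many atoms, one compares cells along a finite connected graph; see \cite{KO97,GMT22}. The closest result to ours is by Rankin \cite{Ran20}, who showed that two $C^{1,1}(\Omega)$ solutions which meet at a point of $\Omega$ coincide. He combines Aleksandrov's lemma with elliptic theory for the equation satisfied by the difference. Such regularity is known for weak solutions only under a condition of Ma--Trudinger--Wang type, convexity of the domains, and regularity of the densities \cite{Tru14,JT18}; see also \cite{GK17}. Without these hypotheses even continuity of $T$ fails, already in optimal transport \cite{Loe09}. To our knowledge, uniqueness of general weak solutions has remained open. The stability theory of optimal transport \cite{DM23,LM26} gives much better exponents than ours, but it uses the variational structure of that problem.

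\begin{assumption}\label{as: main}
Our standing hypotheses are the following.
\begin{enumerate}[\bf 1.]
\item {\bf (domain)} $\Omega$ is connected.
\item {\bf (source)} $f\in L^\infty(\Omega)$, and $f$ is bounded away from zero on each compact subset of $\Omega$.
\end{enumerate}
No condition is placed on $\nu$.
\end{assumption}

\begin{assumption}[Additional assumptions for stability and strictness]\label{as: more}
The connected set $\Omega$ is a Lipschitz domain, and the source densities satisfy $\beta_1\le f\le\beta_2$ on $\Omega$ for constants $\beta_1,\beta_2>0$.
\end{assumption}

\begin{remark}[Near-field reflectors]\label{rm: reflector}
Let $\xi(x)\in S^n$ parametrize the directions of light leaving the origin of $\R^{n+1}$. Let $P(y)$ parametrize a smooth target hypersurface away from the origin, and let $I\subset(0,\infty)$. The ellipsoid with foci $0$ and $P(y)$ and major axis $\ell=|P(y)|+z$ has polar radius $1/G$, where
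\[
G(x,y,z)=\frac{2(\ell-\xi(x)\cdot P(y))}{\ell^2-|P(y)|^2}.
\]
The ellipsoids grow with $z$, and $G_z<0$. The values $(G,G_x)$ determine the reflected ray smoothly. Hence $G$ is twisted if each reflected ray meets the target once, and transversally. The weak solutions are the reciprocal polar radii of the convex reflectors of \cite{KO97}.
\end{remark}

\subsection{Constants and elementary estimates}

\begin{definition}[Notation $\lesssim$]
We write $a\lesssim b$ for $a\le Cb$. The positive constants $c,C$ depend only on $\Omega,\Lambda,I,G$ and, when Assumption~\ref{as: more} is in force, on $\beta_1,\beta_2$. They never depend on $\nu$ or on the potentials.
\end{definition}

Fix $L,M\ge1$ such that $|G_x|,|G_{xx}|,|G_{xz}|\le L$ for all $x\in\R^n$, and $1/M\le-G_z\le M$ for $x\in\overline\Omega$. Then every potential $u$ is $L$-Lipschitz, and
\[
U(x)=u(x)+\tfrac L2|x|^2
\]
is convex on $\R^n$. The twist gives, for $x\in\overline\Omega$,
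\begin{align}\label{eq: twist}
|y-y'|+|z-z'|\lesssim\big|(G,G_x)(x,y,z)-(G,G_x)(x,y',z')\big| .
\end{align}
Indeed, a sequence violating \eqref{eq: twist} would yield in the limit either two distinct points with the same image or a unit vector in the kernel of the differential.

We may replace $v$ by $v_*(y)=\min\{z\in I: G(\cdot,y,z)\le u\hbox{ on }\Omega\}$ without changing $u|_\Omega$ or $T$. The bounds on $G$ give $v_*(y')\le v_*(y)+C|y-y'|$. Thus, when needed, we can assume that $v$ has Lipschitz constant $\lesssim1$.

\section{Main results}\label{S: main}

\subsection{Main question}
Throughout, $(u_i,v_i)$, $i=0,1$, are two pairs of potentials, with associated objects $U_i,T_i,\cT_i$. We put
\[
w=u_1-u_0,\qquad \omega=v_0-v_1 .
\]

\begin{question}[Main question]\ 
\begin{itemize}
\item Are the weak solutions for given $(\mu,\nu)$ distinguished by one real parameter?
\item If so, does the normalized solution depend continuously on $(\mu,\nu)$, with a rate?
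\end{itemize}
\end{question}

\subsection{Main results}
Both answers are affirmative.

\begin{theorem}[Comparison of weak solutions]\label{th: main}
Suppose Assumption~\ref{as: main} holds. In assertions 1, 2, 3 and 5, let $u_0,u_1$ be weak solutions for the same data $(\mu,\nu)$.
\begin{enumerate}
\item[1.] {\bf (Logarithmic estimate)}
\[
\int_{\{w\ne0\}}\frac{|\nabla w|}{|w|}\,d\mu\lesssim\|f\|_{L^\infty}.
\]
\item[2.] {\bf (Total ordering)} Either $w\equiv0$ in $\Omega$, in which case $T_0=T_1$ a.e., or $w$ does not change sign in $\Omega$ and $\cH^{n-1}(\Omega\cap\{w=0\})=0$.

\item[3.] {\bf (Uniqueness)} Each of the following conditions implies $u_0=u_1$ in $\Omega$:
\begin{enumerate}[a.]
\item $\int_\Omega u_0\,dx=\int_\Omega u_1\,dx$;
\item $v_0(y)=v_1(y)$ on a set of positive $\nu$-measure, for instance at one atom;
\item $u_0(x_0)=u_1(x_0)$ at one point $x_0\in\Omega\setminus\cZ$, where $\cZ$ is an $\cH^{n-1}$-null set that depends only on the data.
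\end{enumerate}
Moreover, at any $x_0\in\Omega$, at most countably many values are taken by more than one solution.

\item[4.] {\bf (H\"older dependence on the data)} Let $u_i$ be a weak solution for probability measures $(f_i\,dx,\nu_i)$, $i=0,1$, and suppose Assumption~\ref{as: more} holds. There is $\alpha>0$, with the same dependence as the constants, such that
\[
\|w\|_{L^\infty(\Omega)}+\|T_1-T_0\|_{L^2(\Omega)}\lesssim\Big(W_1(\nu_0,\nu_1)+\|f_1-f_0\|_{L^1}+\Big|\int_\Omega w\,dx\Big|\Big)^{\alpha}.
\]
Here $W_1$ is the $1$-Wasserstein distance.

\item[5.] {\bf (Strict ordering in the absence of large corners)} Suppose Assumption~\ref{as: more} holds. There is a constant $\eta_*>0$ with the following property. If $u_0\le u_1$ are distinct and $Z=\overline\Omega\cap\{w=0\}$ is nonempty, then $\diam\cT_0(x)\ge\eta_*$ for some $x\in Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions 1, 2 and 3 are proved in Section~\ref{S: order}, assertion 4 in Section~\ref{S: stability}, and assertion 5 in Section~\ref{S: strict}.
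\end{proof}

Assertion 4 applies in particular to the semi-discrete approximations computed in \cite{AG17,GMT22}.

\begin{corollary}\label{cor: discrete}
Suppose Assumption~\ref{as: more} holds. Let $u$ and $u_h$ be weak solutions for probability measures $(\mu,\nu)$ and $(\mu,\nu_h)$, with $W_1(\nu,\nu_h)\le h$ and $\int_\Omega u_h=\int_\Omega u$. Then
\[
\|u_h-u\|_{L^\infty(\Omega)}+\|T_h-T\|_{L^2(\Omega)}\lesssim h^\alpha .
\]
\end{corollary}

When some agents are unmatched, no normalization is needed.

\begin{theorem}[Partial outcomes]\label{th: partial}
Suppose Assumption~\ref{as: main} holds. Let $(\gamma_i,u_i,v_i)$, $i=0,1$, be partial stable outcomes for $(\mu,\nu)$, with reservation payoffs satisfying $\underline u_1\le\underline u_0$ and $\underline v_0\le\underline v_1$. If $\mu_{\gamma_0}\ne\mu$, then $u_1\le u_0$ in $\Omega$. If in addition the reservation payoffs coincide, then $u_1=u_0$.
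\end{theorem}

In optimal partial transport this is monotonicity of the potential in the cost cap, as in \cite[Theorem 6.1]{DK}.

The next examples show that neither the exceptional set in assertion 2 nor the local lower bound on $f$ can be dropped. The second example has no counterpart in optimal transport, where $f>0$ a.e. gives uniqueness up to a constant.

\begin{proposition}[Touching solutions]\label{prop: examples}
Let $\Omega=(-1,1)^2$. In each of the following cases there are a smooth generating function, data $(\mu,\nu)$ with $f$ bounded, and distinct weak solutions $u_0\le u_1$ with the stated properties.
\begin{enumerate}[a.]
\item Assumption~\ref{as: main} holds, and $u_0(0)=u_1(0)$.
\item $f>0$ a.e. in $\Omega$, and $u_0=u_1$ on a nonempty open set.
\end{enumerate}
\end{proposition}

In the first example $f$ degenerates at the boundary. We do not know whether distinct solutions can touch under Assumption~\ref{as: more}. Assertion 5 shows that they cannot if $\cT_0$ is single valued on $\overline\Omega$.

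\section{A pointwise inequality for two potentials}\label{S: pointwise}

Nothing in this section uses the measures. We compare $\omega(T_0(x))$ with $\omega(T_1(x))$ at a fixed point $x$. The error in the comparison is measured by second derivatives of $U_0$ along lines, through the following lemma. Estimates relating approximate subgradients to the local oscillation of a gradient are standard in the stability theory of optimal transport; compare \cite{CDM}. Here the length scale has to vary from point to point.

\begin{lemma}[A lemma on the line]\label{lem: line}
Let $\phi_0,\phi_1:\R\to\R$ be convex, let $h=\phi_1-\phi_0$, and let $K>0$. For $s$ with $h(s)>0$, put $r=r(s)=Kh(s)$ and
\[
J(s)=\{\tau\in(s,s+r]: h\ge h(s)\hbox{ on }[s,\tau]\},\qquad \rho(s)=\frac{\phi_0''(J(s))}{h(s)},
\]
where $\phi_0''$ is regarded as a measure.
\begin{enumerate}[a.]
\item If $\phi_0$ and $\phi_1$ are differentiable at $s$, then
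\[
h'(s)\le\Big(\phi_1'(s)-\frac{\phi_0(s+r)-\phi_0(s)}{r}\Big)_++h(s)\rho(s).
\]
\item For every Borel set $E\subset\{h>0\}$,
\[
\int_E\rho\,ds\le K\,\phi_0''\Big(\bigcup_{s\in E}(s,s+r(s)]\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a, we may assume $h'(s)>0$. Then $J(s)=(s,\sigma]$ for some $\sigma>s$, and $h(s)\rho(s)=\phi_0'(\sigma+)-\phi_0'(s)$. If $\sigma=s+r$, the claim follows from $\phi_0(s+r)-\phi_0(s)\le r\phi_0'(\sigma+)$. If $\sigma<s+r$, there are points $\tau\downarrow\sigma$ with $h(\tau)<h(s)\le h(\sigma)$, so $h'(\sigma+)\le0$. Hence
\[
\phi_0'(\sigma+)\ge\phi_1'(\sigma+)\ge\phi_1'(s),
\]
which gives $h'(s)\le h(s)\rho(s)$.

For b, fix $\tau$ and let $S=\{s: h(s)>0,\ \tau\in J(s)\}$. If $s_1\in S$, then $h\ge h(s_1)$ on $[s_1,\tau]$, so
\[
\int_{s_1}^\tau\frac{ds}{h(s)}\le\frac{\tau-s_1}{h(s_1)}\le K .
\]
Thus $\int_S ds/h\le K$. Now integrate in $\tau$ against $\phi_0''$ and use Fubini's theorem.
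\end{proof}

For each of the $2n$ signed coordinate vectors $e$, apply the lemma to the restrictions of $U_0$ and $U_1$ to the lines with direction $e$. Since $U_1-U_0=w$, this defines a function $\rho_e\ge0$ on $\{w>0\}$. It is Borel, because the length of $J$ is upper semicontinuous. Put
\[
R=\sum_e\rho_e .
\]
The constant $K$ will be fixed in the next proof. The intervals $J$ that start in $\Omega$ lie in a fixed ball, on which $|\nabla U_0|\lesssim1$. So part b of the lemma gives
\begin{align}\label{eq: R total}
\int_{\Omega\cap\{w>0\}}R\,dx\lesssim1 .
\end{align}

\begin{lemma}[Pointwise inequality]\label{lem: pointwise}
Let $u_0,u_1$ be differentiable at $x\in\Omega$. Put $\omega_i=\omega(T_i(x))$, and evaluate $w,\nabla w,R$ at $x$.
\begin{enumerate}[a.]
\item If $w\le0$, then $\omega_0\le0$.
\item If $w>0$, then $\omega_0\le Mw$ and $\omega_1\ge w/M$. The numbers
\[
\sigma_0=\max\{\omega_0,\,w/(2M)\},\qquad\sigma_1=\min\{\omega_1,\,2Mw\}
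\]
therefore lie in $[w/(2M),2Mw]$. They satisfy
\begin{align}\label{eq: pointwise}
\sigma_1-\sigma_0\ge c\,w|\nabla w|-Cw^2(1+R).
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $y_i=T_i(x)$ and
\[
B=u_0(x)-G(x,y_1,v_0(y_1))\ge0 .
\]
By \eqref{eq: u},
\begin{align}
w&\ge G(x,y_0,v_1(y_0))-G(x,y_0,v_0(y_0)),\label{eq: w0}\\
w+B&=G(x,y_1,v_1(y_1))-G(x,y_1,v_0(y_1)).\label{eq: w1}
\end{align}
Since $1/M\le-G_z\le M$, these give part a and the bounds on $\omega_0,\omega_1$ in part b.

If $\omega_1\ge2Mw$ or $\omega_0\le w/(2M)$, then $\sigma_1-\sigma_0\ge w/(2M)$, and \eqref{eq: pointwise} follows from $|\nabla w|\le2L$. We may therefore assume that $\sigma_i=\omega_i\in(0,2Mw)$ for $i=0,1$. We bound $B$ from above and from below.

Let $\kappa_i=-G_z(x,y_i,v_i(y_i))$. Taylor expansion in $z$ in \eqref{eq: w0} and \eqref{eq: w1} gives
\[
w\ge\kappa_0\omega_0-Cw^2,\qquad w+B\le\kappa_1\omega_1+Cw^2 .
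\]
By \eqref{eq: jet} and \eqref{eq: twist},
\begin{align}\label{eq: y difference}
|y_1-y_0|+|v_1(y_1)-v_0(y_0)|\lesssim |w|+|\nabla w| ,
\end{align}
and so $|\kappa_1-\kappa_0|\lesssim w+|\nabla w|$. Subtracting the two expansions, we find
\begin{align}\label{eq: B upper}
B\le\kappa_1(\omega_1-\omega_0)+C_1w|\nabla w|+C_1w^2 ,
\end{align}
where $C_1$ does not depend on $K$.

Next, the convex function $G(\cdot,y_1,v_0(y_1))+\frac L2|\cdot|^2$ lies below $U_0$ on $\R^n$. At $x$ it takes the value $U_0(x)-B$, and its gradient is within $L\omega_1\le2MLw$ of $\nabla U_1(x)$. Thus, for unit vectors $e$ and $r>0$,
\[
\partial_eU_1(x)-\frac{U_0(x+re)-U_0(x)}{r}\le\frac Br+2MLw .
\]
Take $r=Kw$. Since $|\nabla w|\le\sqrt n\,\max_e\partial_ew$, with the maximum over the signed coordinate vectors, Lemma~\ref{lem: line} yields
\[
\frac{|\nabla w|}{\sqrt n}\le\frac{B}{Kw}+2MLw+wR .
\]
We now fix $K=\sqrt n\,(C_1+1)$. Then
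\[
B\ge(C_1+1)\,w|\nabla w|-Kw^2(2ML+R).
\]
Together with \eqref{eq: B upper}, this gives $\kappa_1(\omega_1-\omega_0)\ge w|\nabla w|-Cw^2(1+R)$, and \eqref{eq: pointwise} follows.
\end{proof}

\section{Mass balance and ordering: Proof of Theorem~\ref{th: main}, assertions 1, 2 and 3}\label{S: order}

Lemma~\ref{lem: pointwise} contains the inclusions
\begin{align}\label{eq: level zero}
T_0^{-1}\{\omega>0\}\subset\{w>0\}\subset T_1^{-1}\{\omega>0\},
\end{align}
up to null sets. For two solutions, the outer sets have the same mass. This is the count made in \cite{DK}; for finite markets it is the decomposition lemma of Demange and Gale \cite{DG85}. We make the same count on each set $\{\omega>\tau\}$ and integrate with the weight $\tau^{-2}$. This is the weight in Moser's logarithmic estimate for linear elliptic equations \cite{Mos61}.

Put $N=4M^2$. For $0<s<t\le\infty$, define the bounded nondecreasing function
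\[
F(a)=\int_{s/(2M)}^{2Mt}{\bf 1}_{\{\tau<a\}}\,\frac{d\tau}{\tau^2},
\]
and the imbalance
\[
\cD=\int_\Omega\big[F(\omega\circ T_1)-F(\omega\circ T_0)\big]\,d\mu .
\]

\begin{proposition}[Balance between two levels]\label{prop: levels}
For any two pairs of potentials and any $\mu=f\,dx$ with $0\le f\in L^\infty(\Omega)$,
\[
\int_{\{s<w<t\}}\frac{|\nabla w|}{w}\,d\mu\lesssim|\cD|+\int_{\{s/N<w<Nt\}}(1+R)\,d\mu .
\]
\end{proposition}
\begin{proof}
We bound $\Phi=F(\omega_1)-F(\omega_0)$ from below at a.e. point, using Lemma~\ref{lem: pointwise}. If $w\le0$, then $F(\omega_0)=0$ and $\Phi\ge0$. If $w>0$, then $\Phi\ge F(\sigma_1)-F(\sigma_0)$, and there are three cases.

If $s<w<t$, both $\sigma_i$ lie in $[s/(2M),2Mt]$, so
\[
\Phi\ge\frac{\sigma_1-\sigma_0}{\sigma_0\sigma_1}\ge c\,\frac{|\nabla w|}{w}-C(1+R).
\]
If $w\le s/N$ or $w\ge Nt$, then $F$ is constant between $\sigma_0$ and $\sigma_1$, so $\Phi\ge0$. For the remaining values of $w$, the bound $0\le F'(\tau)\le\tau^{-2}$ gives
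\[
\Phi\ge-\frac{(\sigma_0-\sigma_1)_+}{\sigma_0\sigma_1}\ge-C(1+R).
\]
Integration against $\mu$ finishes the proof.
\end{proof}

\begin{theorem}[Logarithmic estimate]\label{th: log}
Let $\mu=f\,dx$ with $0\le f\in L^\infty(\Omega)$. If $(T_0)_\#\mu=(T_1)_\#\mu$, then
\[
\int_{\{w\ne0\}}\frac{|\nabla w|}{|w|}\,d\mu\lesssim\|f\|_{L^\infty}.
\]
\end{theorem}
\begin{proof}
The hypothesis gives $\cD=0$. Take $t=\infty$ in Proposition~\ref{prop: levels}, use \eqref{eq: R total}, and let $s\downarrow0$. This bounds the integral over $\{w>0\}$. For $\{w<0\}$, exchange the two pairs.
\end{proof}

This proves assertion 1. Connectedness enters only through the next lemma.

\begin{lemma}[Dichotomy]\label{lem: dichotomy}
Let $w$ be Lipschitz on the connected open set $\Omega$. Suppose that
\[
\int_{Q\cap\{w>0\}}\frac{|\nabla w|}{w}\,dx<\infty
\]
for every ball $Q\Subset\Omega$. Then either $w\le0$ in $\Omega$, or $w\ge0$ in $\Omega$ and $\cH^{n-1}(\Omega\cap\{w=0\})=0$.
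\end{lemma}
\begin{proof}
Let $Q\Subset\Omega$ be a ball that meets $\{w>0\}$, and put $\ell_\epsilon=\log\max\{w,\epsilon\}$. As $\epsilon\downarrow0$, the gradients $\nabla\ell_\epsilon$ converge in $L^1(Q)$ by dominated convergence. On a smaller ball, $\ell_\epsilon$ is eventually independent of $\epsilon$. By the Poincar\'e inequality, $\ell_\epsilon$ converges in $W^{1,1}(Q)$. Hence $w>0$ a.e. in $Q$, and $\log w\in W^{1,1}(Q)$.

It follows that the closure of $\{w>0\}$ in $\Omega$ is open. If it is nonempty, it equals $\Omega$, and then $w\ge0$ and $\log w\in W^{1,1}_{loc}(\Omega)$. The averages of a $W^{1,1}_{loc}$ function over shrinking balls have a finite limit outside a set of zero $1$-capacity, and compact sets of zero $1$-capacity are $\cH^{n-1}$-null \cite[Sections 4.8 and 5.6.3]{EG92}. At a zero of the continuous function $w$, the averages of $\log w$ tend to $-\infty$. Since the zero set is $\sigma$-compact, it is $\cH^{n-1}$-null.
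\end{proof}

\begin{proof}[\bf Proof of Assertion 2 of Theorem~\ref{th: main}]
By assertion 1 and the local lower bound on $f$, Lemma~\ref{lem: dichotomy} applies to both $w$ and $-w$. If $w\equiv0$, then $T_0=T_1$ a.e. by \eqref{eq: jet} and the twist.
\end{proof}

\begin{proof}[\bf Proof of Assertion 3 of Theorem~\ref{th: main}]
If the solutions are distinct, we may assume $w>0$ a.e. Then $\int_\Omega w>0$, and $\omega>0$ $\nu$-a.e. by \eqref{eq: level zero}. This proves a and b.

By a and assertion 2, the map $u\mapsto\int_\Omega u$ is an order isomorphism from the set of solutions onto a set $S\subset\R$. Choose a countable dense subset $S'\subset S$ that contains the countably many points of $S$ which are isolated from at least one side. Between any two points of $S$, endpoints included, there are two distinct points of $S'$. So for distinct solutions $u_0\le u_1$ there are distinct solutions $u_0',u_1'$, corresponding to points of $S'$, with
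\[
u_0\le u_0'\le u_1'\le u_1 .
\]
Wherever $u_0$ and $u_1$ touch, $u_0'$ and $u_1'$ touch with the same value. Let $\cZ$ be the union of the touching sets in $\Omega$ of the countably many pairs of distinct solutions from $S'$. This proves c and the last statement.
\end{proof}

\section{Unmatched agents: Proof of Theorem~\ref{th: partial}}\label{S: partial}

Let $\mu_i,\nu_i$ be the marginals of $\gamma_i$. Let $\hat u_i$ be the function given by \eqref{eq: u} from $v_i$, and let $T_i$ be its map. As in Proposition~\ref{prop: equiv}, we have $u_i=\hat u_i$ $\mu_i$-a.e. and $(T_i)_\#\mu_i=\nu_i$. It follows that $u_i=\max\{\hat u_i,\underline u_i\}$ $\mu$-a.e., hence everywhere in $\Omega$. In particular $u_i$ is Lipschitz.

Consider the sets
\[
P=\{x\in\Omega:u_1>u_0\},\qquad Q=\{y\in\Lambda:v_0>v_1\}.
\]
On $P$ we have $u_1>\underline u_1$. So $\mu_1=\mu$ and $u_1=\hat u_1>\hat u_0$ there, and $T_1$ maps a.e. point of $P$ into $Q$. On $Q$ we have $v_0>\underline v_0$, so $\nu_0=\nu$ there. Finally, $\mu_0$-a.e. point $x\in T_0^{-1}(Q)$ satisfies $u_1\ge\hat u_1>\hat u_0=u_0$, and so belongs to $P$. Therefore
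\[
\mu(P)=\mu_1(P)\le\nu_1(Q)\le\nu(Q)=\nu_0(Q)\le\mu_0(P)\le\mu(P).
\]
All these inequalities are equalities. Hence $\mu_0=\mu$ on $P$, so that $u_0=\hat u_0$ on the open set $P$. Moreover, both $T_0$ and $T_1$ push $\mu|_P$ forward to $\nu|_Q$.

Apply Theorem~\ref{th: log} to the pairs $(\hat u_i,v_i)$ and the density $f{\bf 1}_P$. It shows that $u_1-u_0$ satisfies the hypothesis of Lemma~\ref{lem: dichotomy}. Thus either $u_1\le u_0$, or $u_1>u_0$ a.e. In the second case $\mu_0=\mu$, which is excluded.

If the reservation payoffs coincide, we can exchange the two outcomes in this argument. Then either $u_0\le u_1$, or $u_0>u_1\ge\underline u_0$ a.e. The second case again forces $\mu_0=\mu$. This completes the proof. \qed

\section{Dependence on the data: Proof of Theorem~\ref{th: main}, assertion 4}\label{S: stability}

Assumption~\ref{as: more} is in force in this section. We use two standard properties of bounded Lipschitz domains. First, $|\Omega\cap B_r(x)|\gtrsim r^n$ for $x\in\overline\Omega$ and $r\lesssim1$. Second, there is a bounded extension operator $W^{1,1}(\Omega)\to W^{1,1}(\R^n)$ \cite[Section 4.4]{EG92}, and consequently
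\begin{align}\label{eq: sobolev}
\|g\|_{L^{n/(n-1)}(\Omega)}\lesssim\|\nabla g\|_{L^1(\Omega)}\qquad\hbox{if }|\Omega\cap\{g=0\}|\ge|\Omega|/2 .
\end{align}
We begin with a localized form of \eqref{eq: R total}.

\begin{lemma}[Covering estimate]\label{lem: cover}
Let $E\subset\Omega\cap\{w>0\}$ be Borel, let $g$ be Lipschitz on $\Omega$ with $g\ge1$ on $E$, and let $r>0$. Suppose that for each $x\in E$ the image under $\partial U_0$ of the closed ball with center $x$ and radius $r+K\sup_Ew$ has diameter at most $\eta$. Then
\[
\int_ER\,dx\lesssim\eta\,\Big(\|\nabla g\|_{L^1(\Omega)}+(1+r^{-1})\|g\|_{L^1(\Omega)}\Big).
\]
In particular, taking $r=1$ and $\eta\lesssim1$, we have $\int_E(1+R)\,dx\lesssim\|g\|_{W^{1,1}(\Omega)}$.
\end{lemma}
\begin{proof}
Let $\tilde g$ be the extension of $g$, and fix a direction $e$. On almost every line $\ell$ with direction $e$, the function $\tilde g$ is absolutely continuous and equals $g$ on $\ell\cap\Omega$. Divide $\ell$ into intervals of length $r$. Each interval $A$ that meets $E$ satisfies
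\[
1\le\sup_A|\tilde g|\le\int_A\big(|\partial_e\tilde g|+r^{-1}|\tilde g|\big).
\]
On the other hand, $\int_{A\cap E}\rho_e\le K\eta$ by Lemma~\ref{lem: line}b. Sum over the intervals, integrate over the lines, and sum over $e$. This gives
\[
\int_ER\lesssim\eta\,\big(\|\nabla\tilde g\|_{L^1}+r^{-1}\|\tilde g\|_{L^1}\big),
\]
and the extension is bounded on both $L^1$ and $W^{1,1}$.
\end{proof}

\begin{proof}[\bf Proof of Assertion 4 of Theorem~\ref{th: main}]
We take $v_0,v_1$ Lipschitz. Let $\delta\lesssim1$ be any positive number with
\[
\delta\ge W_1(\nu_0,\nu_1)^{1/2}+\|f_1-f_0\|_{L^1}.
\]
Use Proposition~\ref{prop: levels} with $\mu=f_0\,dx$ and $t=\infty$. The function $F$ satisfies $0\le F\lesssim s^{-1}$ and has Lipschitz constant $\lesssim s^{-2}$. For $s\ge\delta$, it follows that
\[
|\cD|=\Big|\int F(\omega)\,d(\nu_1-\nu_0)+\int F(\omega\circ T_1)(f_0-f_1)\,dx\Big|\lesssim\frac\delta s .
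\]
Hence the function $A(s)=\int_{\Omega\cap\{w>s\}}|\nabla w|/w\,dx$ satisfies
\begin{align}\label{eq: A}
A(s)\lesssim\frac\delta s+\int_{\Omega\cap\{w>s/N\}}(1+R)\,dx\qquad(s\ge\delta).
\end{align}

{\em Step 1: a one-sided bound.} We claim that there is $\theta\in(0,1)$ such that, for $m\ge0$,
\begin{align}\label{eq: one sided}
|\Omega\cap\{w>m\}|\le|\Omega|/2\quad\Longrightarrow\quad\sup_\Omega w\lesssim(m+\delta)^\theta .
\end{align}
Put $s_0=m+\delta$. By \eqref{eq: R total} and \eqref{eq: A}, $A(s_0)\lesssim1$. For $s\ge2Ns_0$, let
\[
g=\min\{1,(2Nw/s-1)_+\}.
\]
This function equals $1$ on $\{w\ge s/N\}$ and vanishes on at least half of $\Omega$. Moreover,
\[
\|\nabla g\|_{L^1(\Omega)}\le2\big[A(s/(2N))-A(s)\big].
\]
Lemma~\ref{lem: cover}, \eqref{eq: sobolev} and \eqref{eq: A} give
\[
A(s)\le C\big[A(s/(2N))-A(s)\big]+C\delta/s .
\]
Moving $CA(s)$ to the left, as in Widman's hole-filling argument \cite{Wid71}, we obtain
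\[
A(s)\le\vartheta A(s/(2N))+\delta/s
\]
for a constant $\vartheta\in[1/N,1)$. Iteration gives $A((2N)^js_0)\le\vartheta^j(A(s_0)+1)$. Therefore
\[
A(s)\lesssim(s_0/s)^{a}\quad\hbox{for }s\ge s_0,\qquad a=\frac{\log(1/\vartheta)}{\log(2N)} .
\]

Let $S=\sup_\Omega w\lesssim1$ and $\theta=a/(n-1+a)$. If $S<4s_0$, then \eqref{eq: one sided} is clear. Otherwise apply \eqref{eq: sobolev} to $\min\{1,(4w/S-1)_+\}$. This function equals $1$ on the intersection of $\Omega$ with a ball of radius $S/(4L)$ centered in $\overline\Omega$. Thus
\[
S^{n-1}\lesssim A(S/4)\lesssim(s_0/S)^a,
\]
which is \eqref{eq: one sided}. The same statement holds for $-w$.

{\em Step 2: the normalization.} By symmetry, assume $|\Omega\cap\{w>0\}|\le|\Omega|/2$. Then $\sup_\Omega w\lesssim\delta^\theta$, and so
\[
\int_\Omega w_-\lesssim\delta^\theta+\Big|\int_\Omega w\Big| .
\]
By Markov's inequality, \eqref{eq: one sided} applies to $-w$ with $m=2|\Omega|^{-1}\int_\Omega w_-$. We conclude that
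\[
\|w\|_{L^\infty(\Omega)}\lesssim\Big(\delta+\Big|\int_\Omega w\Big|\Big)^{\theta^2}.
\]

{\em Step 3: the maps.} We have $|\nabla w|\le2L$ and $|\Delta w|(\Omega)\le(\Delta U_0+\Delta U_1)(\Omega)\lesssim1$. Integration by parts on $\Omega$ gives
\[
\|\nabla w\|_{L^2(\Omega)}^2\lesssim\|w\|_{L^\infty(\Omega)} .
\]
Inequality \eqref{eq: y difference} uses only \eqref{eq: jet} and \eqref{eq: twist}, so it holds a.e. in $\Omega$. It gives $\|T_1-T_0\|_{L^2}\lesssim\|w\|_{L^\infty}^{1/2}$. The assertion follows with $\alpha=\theta^2/4$.
\end{proof}

\section{Strictness of the ordering: Proof of Theorem~\ref{th: main}, assertion 5, and of Proposition~\ref{prop: examples}}\label{S: strict}

D\'avila and Kim obtain strict monotonicity from the classical strong maximum principle, which needs smooth potentials \cite[Section 8]{DK}. We use Proposition~\ref{prop: levels} at small levels instead.

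\subsection{Touching requires a corner}

\begin{proof}[\bf Proof of Assertion 5 of Theorem~\ref{th: main}]
The subdifferential $\partial U_0(x)$ is the convex hull of the vectors $Lx+G_x(x,y,v_0(y))$, $y\in\cT_0(x)$. If $x\in\overline\Omega$ and $y,y'\in\cT_0(x)$, then $G(x,y,v_0(y))=G(x,y',v_0(y'))$, and so $|v_0(y)-v_0(y')|\lesssim|y-y'|$. Thus
\[
\diam\partial U_0(x)\lesssim\diam\cT_0(x).
\]
It is therefore enough to reach a contradiction from the hypothesis that $\diam\partial U_0(x)<\eta$ for all $x\in Z$, where $\eta$ is a small constant.

By upper semicontinuity of $\partial U_0$ and compactness of $Z$, there is $r>0$ such that $\diam\partial U_0(\overline{B_{3r}(x)})\le\eta$ for every $x\in Z$. For small $t>0$, the set $E=\Omega\cap\{0<w<Nt\}$ lies within distance $r$ of $Z$, and $KNt\le r$. So Lemma~\ref{lem: cover} applies to $E$ with this $\eta$ and with
\[
g=\min\{1,(2-w/(Nt))_+\}.
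\]
Put
\[
H(t)=\int_{\Omega\cap\{0<w<t\}}\frac{|\nabla w|}{w}\,dx,\qquad V(t)=|\Omega\cap\{w<2Nt\}| .
\]
By assertions 1 and 2, $H$ is bounded and $V(t)\to0$ as $t\to0$. For small $t$, \eqref{eq: sobolev} gives
\begin{align}\label{eq: g small}
\|g\|_{L^{n/(n-1)}}\lesssim\|\nabla g\|_{L^1}\le2H(2Nt),\qquad\|g\|_{L^1}\lesssim V(t)^{1/n}H(2Nt).
\end{align}
Let $s\downarrow0$ in Proposition~\ref{prop: levels}, where $\cD=0$. With Lemma~\ref{lem: cover} and $|E|\le\|g\|_{L^1}$, this yields
\[
H(t)\le\Big(C_2\eta+C(1+r^{-1})V(t)^{1/n}\Big)H(2Nt),
\]
where $C_2$ does not depend on $r$ or $\eta\le1$. Choose $\eta$ with $C_2\eta\le\frac12(2N)^{-n}$. Then $H(t)\le(2N)^{-n}H(2Nt)$ for all small $t$, and hence $H(t)=O(t^n)$.

On the other hand, $g=1$ on $\Omega\cap B_{Nt/(2L)}(x_0)$ for any $x_0\in Z$. So \eqref{eq: g small} gives $H(2Nt)\gtrsim t^{n-1}$, a contradiction.
\end{proof}

\subsection{Examples of touching solutions}
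We first choose the two pairs of potentials, and then a density that balances them.

\begin{proof}[\bf Proof of Proposition~\ref{prop: examples}]
For $j\ge2$, put $s_j=2^{-j}$ and $y_j=(-1)^j(1+s_j)$. Let
\[
\Lambda=\{y_j:j\ge2\}\cup\{-1,1\}\subset\R,\qquad I=[-1,0].
\]
We say that $y_j$ has index $j$ and that $\pm1$ have index $\infty$. For a smooth function $\psi$ of one variable, define
\[
G(x,y,z)=yx_1+(|y|-1)\psi(x_2)-(|y|-1)^5-z\,e^{6x_2\sgn y}.
\]
Since $G_z<0$ and $G_{x_1}=y$, this is a generating function. Put $\delta=e^{-6}/100$ and
\[
v_0=0,\qquad v_1=-\delta(|y|-1)^5 .
\]
With $\kappa_j=e^{6(-1)^jx_2}$, so that $0<\delta\kappa_j\le1/100$, we have for $i=0,1$
\begin{align}\label{eq: supports}
G(x,y_j,v_i(y_j))=(-1)^j(1+s_j)x_1+s_j\psi-(1-i\delta\kappa_j)s_j^5 .
\end{align}
At $y=\pm1$ the value is $\pm x_1$.

Let $q(x)=|x_1|+\psi(x_2)$. Where $q\le0$, the maximizers for both pairs are those of $\max\{x_1,-x_1\}$, and $u_0=u_1=|x_1|$. Where $q>0$, all maximizers have finite index, and $u_1>u_0$.

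We take $\psi$ and a base density $f_*$ as follows, with $\epsilon>0$ to be chosen:
\begin{align*}
&\hbox{case a:}&&\psi=x_2^2(1-x_2^2)^4,&&f_*=\epsilon(1-x_2^2);\\
&\hbox{case b:}&&\psi=\tfrac9{16}-x_2^2,&&f_*=\epsilon q^2 .
\end{align*}
In case a, $q(0)=0$. In case b, $\{q<0\}$ is nonempty and open. It remains to find a bounded $f\ge f_*$ such that $T_0$ and $T_1$ push $f\,dx$ to the same measure. This holds as soon as, for every $j\ge2$, the quantity
\[
\Phi_j(f)=\int_\Omega\big({\bf 1}_{\{{\rm index}\,T_1\le j\}}-{\bf 1}_{\{{\rm index}\,T_0\le j\}}\big)f\,dx
\]
vanishes. Below, implicit constants are independent of $j$ and $\epsilon$.

{\em Step 1: the imbalance of $f_*$.} Suppose that $j\ge3$ and that a maximizer at $x$, for either pair, has index greater than $j$. Its value is then at most $|x_1|+\frac12s_jq_+$. Choose $l\in\{j-1,j\}$ with $(-1)^lx_1=|x_1|$. By \eqref{eq: supports}, the value at $y_l$ is at least $|x_1|+s_lq-s_l^5$. Hence $q\le2s_l^4\le32s_j^4$.

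So, for every $j\ge2$, the integrand of $\Phi_j$ vanishes outside $\{0<q\le Cs_j^4\}$. In case a, this set lies in the region where $|x_1|\lesssim s_j^4$ and either $|x_2|\lesssim s_j^2$ or $1-|x_2|\lesssim s_j$. In case b, its area is $\lesssim s_j^4$, and $f_*\lesssim\epsilon s_j^8$ on it. Therefore
\begin{align}\label{eq: imbalance}
|\Phi_j(f_*)|\lesssim\epsilon s_j^6\quad\hbox{in case a},\qquad|\Phi_j(f_*)|\lesssim\epsilon s_j^{12}\quad\hbox{in case b}.
\end{align}

{\em Step 2: sets on which mass moves in either direction.} Fix $j$, and write $x_1=s_j^5\xi$ and $\psi(x_2)=s_j^4\tau$. Consider the region
\[
|\xi|\le\tfrac1{100},\qquad|\tau-\tfrac{31}{16}|\le\tfrac1{100},\qquad|x_2|>\tfrac12 .
\]
Divided by $s_j^5$, the value \eqref{eq: supports} at the index $j+l$ equals
\[
(-1)^{j+l}(1+s_{j+l})\xi+2^{-l}\tau-(1-i\delta\kappa_{j+l})32^{-l}.
\]
This exceeds $0.9$ for $l=0$. It is less than $0.6$ for $l\ge2$, including $l=\infty$, and for $l\le-1$. So both maps take values in $\{y_j,y_{j+1}\}$ in this region. The rescaled value at $y_j$ minus the one at $y_{j+1}$ is
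\[
D+i\delta\Big(\kappa_j-\frac{\kappa_{j+1}}{32}\Big),\qquad D=(-1)^j(2+s_j+s_{j+1})\xi+\frac12\Big(\tau-\frac{31}{16}\Big).
\]
The factor $\kappa_j-\kappa_{j+1}/32$ is greater than $1/2$ if $(-1)^jx_2>1/2$. It is less than $e^{-3}-e^3/32<-1/2$ if $(-1)^jx_2<-1/2$. Within the region, define
\begin{align*}
S_j^+&=\{(-1)^jx_2>\tfrac12,\ -\delta/2<D<0\},\\
S_j^-&=\{(-1)^jx_2<-\tfrac12,\ 0<D<\delta/2\}.
\end{align*}
Then $(T_0,T_1)=(y_{j+1},y_j)$ on $S_j^+$ and $(T_0,T_1)=(y_j,y_{j+1})$ on $S_j^-$. In particular, all the sets $S_j^\pm$ are disjoint, $\Phi_j({\bf 1}_{S_j^\pm})=\pm|S_j^\pm|$, and $\Phi_l({\bf 1}_{S_j^\pm})=0$ for $l\ne j$.

For each admissible $x_2$, the admissible values of $\xi$ fill an interval of length at least $\delta/6$. On each of the intervals $\frac12<\pm x_2<1$, the function $\psi$ takes all values in $(0,1/16)$. At admissible points, $|\psi'|\lesssim s_j^3$ in case a and $|\psi'|\lesssim1$ in case b. So the admissible values of $x_2$ have measure $\gtrsim s_j$ and $\gtrsim s_j^4$, respectively. Thus
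\begin{align}\label{eq: slivers}
|S_j^\pm|\gtrsim s_j^6\quad\hbox{in case a},\qquad|S_j^\pm|\gtrsim s_j^9\quad\hbox{in case b}.
\end{align}

{\em Step 3: the density.} By \eqref{eq: imbalance} and \eqref{eq: slivers}, we can fix $\epsilon$ so that $|\Phi_j(f_*)|\le|S_j^\pm|$ for all $j$. Choose $c_j^\pm\in[0,1]$ with
\[
\Phi_j(f_*)+c_j^+|S_j^+|-c_j^-|S_j^-|=0 .
\]
The density
\[
f=f_*+\sum_j\big(c_j^+{\bf 1}_{S_j^+}+c_j^-{\bf 1}_{S_j^-}\big)
\]
is bounded, satisfies $f\ge f_*$, and has $\Phi_j(f)=0$ for every $j$. Both pairs are therefore weak solutions for $\mu=f\,dx$ and $\nu=(T_0)_\#\mu$.
\end{proof}

\end{document}
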